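\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand\statement[2]{\par\vspace{8pt}\noindent\textbf{#1.} \emph{#2}\par\vspace{8pt}}
\newcommand\arXiv[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand\bC{\mathbb C}
\newcommand\bK{\mathbb K}
\newcommand\bN{\mathbb N}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cZ{\mathcal Z}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\Zhat{\widehat{\bZ}}
\newcommand\tG{\widetilde{\Gamma}}
\newcommand\gal[1]{{{}^{\gamma}#1}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Vect{Vect}

\title{Galois conjugation of VOA gauge anomalies without reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

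\begin{document}

\begin{abstract}
Let a finite group $G$ act on a holomorphic VOA $V$ with gauge anomaly $\alpha \in \HH^3(G;\bmu)$. Johnson-Freyd proved, granting regularity of fixed subalgebras, that $G$ acts on the Galois conjugate $\gal V$ with anomaly $\gamma^2(\alpha)$. His argument realizes an arbitrary cohomology class by a twisted orbifold of Evans and Gannon, and then follows that orbifold through Galois conjugation. We give a proof that needs neither step. An anomaly and its conjugate are killed by the same homomorphisms of finite groups, and we show that this forces them into a common cyclic subgroup. Their ratio can then be read off from roots of unity acting on the $E_8$ lattice VOA.
\end{abstract}

\maketitle

This note gives a new proof of the main theorem of \cite{JF}: conjugating a holomorphic vertex operator algebra (VOA) by a field automorphism $\gamma$ of $\bC$ changes the gauge anomaly $\alpha$ of a finite group action to $\gamma^2(\alpha)$. The theorem implies, for instance, that $24\alpha=0$ whenever the action is defined over $\bQ$. We state and prove it in \S\ref{sec:main}, in the generality of \cite{JF} and under the same Regularity Assumption. In \S\ref{sec:remarks} we check that the assumption is needed only for the given action.

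The proof in \cite{JF}, which is the only one we know of, starts from two observations: anomalies add under tensor products, and Galois conjugation preserves their vanishing. We keep both, and prove them below. That proof then invokes the reconstruction theorem of Evans and Gannon \cite{EG} to realize every class in $\HH^3(G;\bmu)$ by a twisted orbifold, and computes the conjugate of this orbifold together with its residual $G$-action. We replace these steps by a fact about finite groups, proved in \S\ref{sec:killing}, and by one cyclic example. The standard VOA theory that we use is listed in \S\ref{sec:voas}.

\section{Killing cohomology classes}\label{sec:killing}

Let $\bmu \subset \bC^\times$ be the group of roots of unity. As a coefficient group it is written additively and has trivial group action. For a finite group $\Gamma$, the group $\HH^3(\Gamma;\bmu) = \HH^3(\Gamma;\bC^\times) \cong \HH^4(\Gamma;\bZ)$ is annihilated by $|\Gamma|$. All the group cohomology that we need is in \cite{Brown}.

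\subsection{The model: Azumaya algebras}

Amitsur \cite{Amitsur} showed that a central simple algebra $D$ over a field $\bK$ has a splitting field which kills only the multiples of $[D]$ in the Brauer group of $\bK$. So if every field that splits $D$ also splits $D'$, then $[D']$ is a multiple of $[D]$. We will not use this theorem, but we will imitate it, with homomorphisms of finite groups in the role of field extensions.

\subsection{An extension with divisible kernel}\label{subsec:prop}

It is well known that a class in $\HH^3(\Gamma;\bmu)$ dies in some extension of $\Gamma$ by a finite abelian group \cite{Jones,WWW,Tachikawa}; see \cite{Deng} for the history and for recent work on such extensions. We use the usual dimension-shifting construction, but with a divisible kernel, which limits what else the extension kills.

\statement{Proposition}{Let $\Gamma$ be a finite group and let $a,b \in \HH^3(\Gamma;\bmu)$. Suppose that $f^*a = 0$ implies $f^*b=0$ for every homomorphism $f$ from a finite group to $\Gamma$. Then $a$ and $b$ lie in a common cyclic subgroup of $\HH^3(\Gamma;\bmu)$.}

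To prove this, embed $\bmu$ as the constant functions in the coinduced module $\Map(\Gamma,\bmu)$:
\begin{equation}\label{eqn:shift}
 0 \to \bmu \to \Map(\Gamma,\bmu) \to A \to 0.
\end{equation}
The quotient $A$ is divisible and torsion. The middle term has no higher cohomology, so $a = \partial e$ for some $e \in \HH^2(\Gamma;A)$, where $\partial$ is the connecting map. Let
$$ 1 \to A \to \tG \overset\pi\to \Gamma \to 1 $$
be the extension classified by $e$. An extension splits when pulled back along its own projection. Thus $\pi^*e=0$, and $\pi^*a = \partial\pi^*e = 0$.

By hypothesis, $\pi^*b$ then vanishes on every finite subgroup of $\tG$. Every finitely generated subgroup of $\tG$ is finite, since it meets $A$ in a subgroup of finite index, which is finitely generated, abelian and torsion. Homology commutes with directed unions, and $\HH^3(-;\bmu) = \hom(\HH_3(-;\bZ),\bmu)$ because $\bmu$ is divisible. Therefore $\pi^*b=0$ as well.

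It remains to see that the kernel of $\pi^* : \HH^3(\Gamma;\bmu) \to \HH^3(\tG;\bmu)$ is cyclic. In the Lyndon--Hochschild--Serre spectral sequence, this kernel is built from the images of two differentials: a $d_2$ defined on $\HH^1(\Gamma;\hom(A,\bmu))$, and a $d_3$ defined on a subgroup of $\HH^2(A;\bmu)$. As $A$ is divisible and torsion, $A \otimes A = 0$, and so $\HH^2(A;\bmu) = \hom(\Lambda^2A,\bmu) = 0$. The kernel is thus a quotient of $\HH^1(\Gamma;\hom(A,\bmu))$. Applying $\hom(-,\bmu)$ to (\ref{eqn:shift}) gives the augmentation sequence
$$ 0 \to \hom(A,\bmu) \to \Zhat[\Gamma] \to \Zhat \to 0. $$
Its middle term has no higher cohomology, and the invariants of that term map onto $|\Gamma|\Zhat$. Hence $\HH^1(\Gamma;\hom(A,\bmu)) \cong \bZ/|\Gamma|\bZ$, which is cyclic. \qed

\section{Gauge anomalies for VOAs}\label{sec:voas}

This section recalls the definition of the anomaly and derives the properties we need. We quote four standard results, labelled (A)--(D). None of them involves Galois conjugation.

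\subsection{Holomorphic VOAs and extensions}

As in \cite[\S\S2.1, 2.3]{JF}, a VOA is simple, self-dual and $\bN$-graded, with the vacuum spanning weight zero. We work over $\bC$. A VOA $W$ is \emph{regular} if it is $C_2$-cofinite and its admissible modules form a semisimple category with finitely many simples. We then write $\Rep(W)$ for the category of finite direct sums of simple modules, and call $W$ \emph{holomorphic} if $\Rep(W) \simeq \Vect$.

An \emph{extension} of a regular VOA $W$ is a vertex algebra $X \supset W$, with the same conformal vector, which lies in $\Rep(W)$ and has $L_0$-eigenvalues in $\frac12\bZ$. We do not impose the conventions of the previous paragraph on $X$, and no super signs are involved. Allowing half-integer and negative weights spares us any positivity hypothesis on twisted modules.

\begin{itemize}
\item[(A)] If $W$ is regular, then $\Rep(W)$ is a modular tensor category with twist $\theta = e^{2\pi i L_0}$ \cite{Huang}. If $W_1$ and $W_2$ are regular, then so is $W_1\otimes W_2$, and the tensor product of modules gives a braided equivalence $\Rep(W_1)\boxtimes\Rep(W_2) \simeq \Rep(W_1 \otimes W_2)$ \cite{DLM97}, \cite[\S5]{CKMglue}.

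\item[(B)] Extensions of $W$ are the same as nonzero commutative algebras $X$ in $\Rep(W)$ with $\theta_X^2=\id$; see \cite[Theorem 3.2]{HKL}, and \cite[Theorem 3.13]{CKL} with zero odd part. The vertex operator is the intertwiner attached to the multiplication, so the two structures have the same ideals. If $X$ is itself a regular VOA, then $\Rep(X)$ is the braided category of local $X$-modules in $\Rep(W)$ \cite[Theorem 3.65]{CKM}.

\item[(C)] The VOA $V_K$ of a positive definite even lattice $K$ is regular, and its simple modules form the group $K^*/K$ under fusion \cite{Dong,DL,DLM97}. In particular $U := V_{E_8}$ is holomorphic.
\end{itemize}

\subsection{Construction of gauge anomalies}

Until \S\ref{sec:remarks} we adopt the hypothesis of \cite{JF}:

\statement{Regularity Assumption}{The fixed points of a finite group of automorphisms of a holomorphic VOA always form a regular VOA.}

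Let $V$ be holomorphic and let $G \subset \Aut(V)$ be finite. For each $g \in G$ there is a unique simple $g$-twisted $V$-module $V_g$ \cite{DLM00}. By (B), $V$ is a commutative algebra in $\Rep(V^G)$. Write $\cC(V,G)$ for its category of modules, and $F : \Rep(V^G) \to \cC(V,G)$ for the free-module functor. The next result is essentially Kirillov's \cite{Kirillov}; see also \cite[\S4]{McRae}, \cite[Corollary 3.30]{DMNO} and \cite[Theorem 6.2]{DNR}.

\begin{itemize}
\item[(D)] $\cC(V,G)$ is a fusion category under $\otimes_V$. Its simple objects are the $V_g$, and $V_g \otimes_V V_h \cong V_{gh}$. The functor $F$ is monoidal, and lifts to a braided equivalence from $\Rep(V^G)$ to the Drinfeld centre $\cZ(\cC(V,G))$.
\end{itemize}

A choice of isomorphisms $V_g \otimes_V V_h \cong V_{gh}$ turns the associator into a $3$-cocycle $\omega$ on $G$. Its class in $\HH^3(G;\bmu)$ is the \emph{gauge anomaly} of \cite[\S2.3]{JF}.

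We will also need unfaithful actions. By an \emph{action} we mean any homomorphism $\rho : G \to \Aut(V)$ with $G$ finite and $V$ holomorphic. Its anomaly $\alpha(\rho) \in \HH^3(G;\bmu)$ is defined by pulling back the anomaly of $\rho(G)$.

\subsection{Pullbacks and tensor products}

For actions $\rho,\rho_1,\rho_2$ of $G$ and a homomorphism $f$ from a finite group to $G$, we have
\begin{equation}\label{eqn:formal}
 \alpha(\rho \circ f) = f^*\alpha(\rho), \qquad \alpha(\rho_1 \otimes \rho_2) = \alpha(\rho_1) + \alpha(\rho_2).
\end{equation}
These rules are well known (compare \cite[\S3.2]{JF} and \cite[\S7]{DNR}), and we recall why they hold.

For the first, it is enough to treat an inclusion $G' \subset G \subset \Aut(V)$. By (B), $\Rep(V^{G'})$ is a category of $V^{G'}$-modules in $\Rep(V^G)$, with product the relative tensor product over $V^{G'}$. Since $V^{G'}$ is a subalgebra of $V$, the product $\otimes_V$ can be computed in either category. Restriction is therefore a monoidal functor $\cC(V,G') \to \cC(V,G)$. It sends $V_g$ to $V_g$, so the associators agree on $G'$.

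For the second, let $G_i \subset \Aut(V_i)$ be the image of $\rho_i$. The fixed subalgebra of $G_1\times G_2$ in $V_1 \otimes V_2$ is $V_1^{G_1} \otimes V_2^{G_2}$, so (A) gives
$$\cC(V_1 \otimes V_2, G_1 \times G_2) \simeq \cC(V_1,G_1) \boxtimes \cC(V_2,G_2).$$
The associator of a Deligne product is the product of the associators. Now pull back along $G \to G_1 \times G_2$, using the first rule.

\subsection{Gauging}\label{subsec:gauging}

The vanishing of an anomaly can be expressed without mentioning associators. The following is a variant of the criterion in \cite[\S2.5]{JF}, chosen because it has a short direct proof.

\statement{Lemma}{Let $V$ be holomorphic and $G \subset \Aut(V)$ finite. The anomaly vanishes if and only if $V^G$ has a simple extension $X$ with $\dim\hom_{V^G}(X,V_g) = 1$ for all $g \in G$.}

Since $F$ is left adjoint to the forgetful functor, the condition on dimensions says that $F(X) \cong \bigoplus_{g\in G} V_g$.

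Suppose that the anomaly vanishes, so that $\cC(V,G)$ is the category $\Vect[G]$ of $G$-graded vector spaces. Then (D) identifies $\Rep(V^G)$ with the category of $G$-graded spaces $M$ carrying a $G$-action such that $gM_h = M_{ghg^{-1}}$, and $F$ forgets the action. Take $X = \bC[G]$, with $G$ acting by conjugation. It has the required image under $F$. It is a commutative algebra for the braiding because $gh = (ghg^{-1})g$, and it is simple because its nonzero homogeneous elements are invertible. The standard twist of $\cZ(\Vect[G])$ acts by $g$ in degree $g$, and so is trivial on $X$. Any two ribbon twists differ by a sign on each simple object $M$: their ratio $t$ satisfies both $t_Mt_{M^*}=1$ and $t_M = t_{M^*}$. Hence $\theta_X^2=\id$, and $X$ is an extension by (B).

Conversely, let $X$ be as in the statement, with multiplication $m$. The multiplication of $F(X) \cong \bigoplus_g V_g$ is given by scalars $\beta(g,h)$, and associativity reads
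\begin{equation}\label{eqn:assoc}
 \beta(g,h)\,\beta(gh,k) = \omega(g,h,k)\,\beta(h,k)\,\beta(g,hk).
\end{equation}
So $\omega$ is a coboundary provided that no $\beta(g,h)$ is zero. Choose a retraction $\epsilon : X \to V^G$ of the unit. The kernel of the map $X \to X^*$ induced by the pairing $\epsilon \circ m$ is an ideal that does not contain the unit, so it is zero. The functor $F$ is exact and monoidal, and so $F(\epsilon) \circ F(m)$ is a nondegenerate pairing on $F(X)$. Since $F(\epsilon)$ kills $V_g$ for $g \neq 1$, this forces $\beta(g^{-1},g) \neq 0$ for all $g$. Also $\beta(1,h)\neq0$ by the unit axiom. Equation (\ref{eqn:assoc}) for the triple $(g^{-1},g,h)$ now shows that $\beta(g,h) \neq 0$. \qed

\section{Main result}\label{sec:main}

Fix a field automorphism $\gamma$ of $\bC$. The conjugate $\gal V := \bC \otimes_{\gamma} V$ of a VOA is obtained by applying $\gamma$ to its structure constants in any basis. Modules and linear maps are conjugated in the same way, so an action $\rho$ on $V$ gives an action $\gal\rho$ on $\gal V$.

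\statement{Main Theorem (\cite{JF})}{Grant the Regularity Assumption. For every holomorphic VOA $V$, every action $\rho : G \to \Aut(V)$ of a finite group, and every $\gamma \in \Aut(\bC)$,
$$ \alpha(\gal\rho) = \gamma^2\bigl(\alpha(\rho)\bigr). $$}

\subsection{Galois conjugation}\label{subsec:galois}

The automorphism $\gamma$ acts on $\bmu$ as multiplication by some $n \in \Zhat^\times$, and so $\gamma^2(\alpha)$ means $n^2\alpha$. Conjugation commutes with tensor products and with taking fixed points. It gives a semilinear equivalence between the modules of a VOA and those of its conjugate. It therefore preserves regularity, holomorphicity, simple extensions, and dimensions of hom spaces.

It also permutes the twisted modules, as observed in \cite[\S3.4]{JF}. Let $G \subset \Aut(V)$ be finite. The axioms for a $g$-twisted module have rational coefficients, and they depend on $g$ only through the grading of $V$ by the eigenspaces $V^s = \ker(g - e^{2\pi i s})$, for $s \in \bQ/\bZ$. On $\gal{(V^s)}$ the element $g$ acts by $e^{2\pi i ns}$. If $\bar n$ is an inverse of $n$ modulo $|G|$, then $g^{\bar n}$ acts there by $e^{2\pi i s}$. Thus
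\begin{equation}\label{eqn:twisted}
 \gal{(V_g)} \cong (\gal V)_{g^{\bar n}},
\end{equation}
and $g \mapsto g^{\bar n}$ is a permutation of $G$.

\subsection{Nonanomalous actions}\label{subsec:nonanom}

For faithful actions, the next statement is the lemma of \cite[\S3.2]{JF}. The tensor-power trick that handles the other actions is borrowed from \cite[\S3.3]{JF}.

\statement{Lemma}{If an action $\rho : G \to \Aut(V)$ has $\alpha(\rho) = 0$, then $\alpha(\gal\rho)=0$.}

First let $\rho$ be faithful, and take an extension $X$ of $V^G$ as in \S\ref{subsec:gauging}. Then $\gal X$ is a simple extension of $(\gal V)^G$. By (\ref{eqn:twisted}), it again satisfies the condition on dimensions, and so $\alpha(\gal\rho)=0$.

In general, let $\tau$ be the faithful action of $G$ that permutes the tensor factors of $U^{\otimes G}$, and put $\rho' = \rho \otimes \tau^{\otimes |G|}$. Since $|G|$ annihilates $\HH^3(G;\bmu)$, equation (\ref{eqn:formal}) gives $\alpha(\rho') = \alpha(\rho)$ and $\alpha(\gal{\rho'}) = \alpha(\gal\rho)$. As $\rho'$ is faithful, the first case applies. \qed

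\subsection{A lattice example}\label{subsec:lattice}

The square in the Main Theorem comes from the following example. The VOA $U = \bigoplus_\lambda U^\lambda$ is graded by the $E_8$ lattice. Fix a root $r$ and an integer $N \geq 1$, and let $\bmu_N$ be the group of $N$th roots of unity. Define an action $\sigma : \bmu_N \to \Aut(U)$ by letting $\zeta$ act on $U^\lambda$ as the scalar $\zeta^{(r,\lambda)}$. It is faithful, because $(r,\lambda)=1$ for some $\lambda$.

\statement{Lemma}{We have $\alpha(\gal\sigma) = n^2\alpha(\sigma)$. If $d$ is the order of $\alpha(\sigma)$, then $N$ divides $2d$.}

The usual basis of $U$, consisting of Heisenberg monomials times the elements $e^\lambda$, is homogeneous for the lattice grading. In this basis the structure constants and the conformal vector are rational. So $\gal U \cong U$ as graded VOAs, and under this isomorphism $\gal\sigma(\zeta) = \sigma(\zeta^n)$. The group $\HH^3(\bmu_N;\bmu) \cong \HH^4(\bmu_N;\bZ)$ is generated by $x^2$, where $x$ generates $\HH^2(\bmu_N;\bZ) \cong \hom(\bmu_N,\bmu)$. The map $\zeta \mapsto \zeta^n$ pulls $x$ back to $nx$, and hence $x^2$ back to $n^2x^2$. By (\ref{eqn:formal}), this proves the first claim.

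For the second, consider the faithful action $\sigma^{\otimes d}$ on $U^{\otimes d} = V_{E_8^{\oplus d}}$, whose anomaly is zero. Its fixed subalgebra is $V_K$, where
$$ K = \{\lambda \in E_8^{\oplus d} : (w,\lambda) \in N\bZ\}, \qquad w = (r,\dots,r). $$
By (D), $\Rep(V_K) \simeq \cZ(\Vect[\bmu_N])$. Comparing the groups of simple objects and using (C), we get $K^*/K \cong \bmu_N \times \hom(\bmu_N,\bmu)$, which is annihilated by $N$. Since $w/N \in K^*$, it follows that $w \in K$. That is, $N$ divides $(w,w) = 2d$. \qed

\subsection{Completion of the proof}

Let $\rho : G \to \Aut(V)$ be any action, and write $\alpha = \alpha(\rho)$ and $\alpha' = \alpha(\gal\rho)$. Take $N = 2|G|$ in \S\ref{subsec:lattice}. Then the order $d$ of $u := \alpha(\sigma)$ is a multiple of $|G|$.

Let $\Gamma = G \times \bmu_N$ act on $V \otimes U$ through $\rho$ and $\sigma$. Pullback along the two projections embeds $\HH^3(G;\bmu) \oplus \HH^3(\bmu_N;\bmu)$ into $\HH^3(\Gamma;\bmu)$, as one sees by restricting to the factors. By (\ref{eqn:formal}) and \S\ref{subsec:lattice}, the anomalies of this action and of its conjugate are
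$$ a = (\alpha,u) \qquad\text{and}\qquad b = (\alpha', n^2u). $$
If $f$ is a homomorphism from a finite group to $\Gamma$, then $f^*a$ and $f^*b$ are again the anomalies of an action and of its conjugate. So $f^*a=0$ implies $f^*b=0$, by \S\ref{subsec:nonanom}. The Proposition of \S\ref{subsec:prop} now shows that the group $S$ generated by $a$ and $b$ is cyclic.

Since $|G|$ divides $d$, the cyclic group $S$ is annihilated by $d$, and so has at most $d$ elements. The second projection maps $S$ onto $\langle u\rangle$, which has exactly $d$ elements, and so this projection is injective on $S$. It sends $b - n^2a = (\alpha' - n^2\alpha,\,0)$ to zero. Therefore $\alpha' = n^2\alpha$, which is the Main Theorem. \qed

\section{Remarks and questions}\label{sec:remarks}

\subsection{How much regularity is needed}

The Regularity Assumption is a theorem for solvable groups \cite{CM}, and a proof for all finite groups has recently been announced \cite{Riesen}. The solvable case is enough for all our auxiliary actions.

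\statement{Corollary of the proof}{Let $V$ be holomorphic and $G \subset \Aut(V)$ finite. If $V^G$ is regular, then the conclusion of the Main Theorem holds for this action, with no further assumption.}

Indeed, $(\gal V)^G = \gal{(V^G)}$ is then regular too, so both anomalies are defined. By \cite{CM} and the proof of (\ref{eqn:formal}), they restrict to the anomalies of the Sylow subgroups of $G$. A class that vanishes on every Sylow subgroup is zero, so we may suppose that $G$ is solvable. Then $\Gamma$ and $\tG$ are solvable, and \S\ref{subsec:prop} uses its hypothesis only for finite subgroups of $\tG$. Every other group that acts on a VOA in the proof is obtained from these by taking subgroups, quotients and products, so \cite{CM} applies throughout. \qed

\subsection{Cocycles}

Like the argument in \cite{JF}, ours compares cohomology classes and gives no preferred comparison of cocycles. The vertex Brauer group conjectured in \cite[\S4.2]{JF} calls for such a comparison, coherent in $\gamma$, and the method above does not supply one.

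\statement{Question}{Can the trivializations of $\pi^*a$ and $\pi^*b$ on $\tG$ be chosen coherently enough to refine the Main Theorem to the level of cocycles?}

\begin{thebibliography}{99}

\bibitem{Amitsur} S.~A. Amitsur, Generic splitting fields of central simple algebras, \emph{Ann. of Math.} 62 (1955), 8--43.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CM} S.~Carnahan and M.~Miyamoto, Regularity of fixed-point vertex operator subalgebras, \arXiv{1603.05645}.

\bibitem{CKL} T.~Creutzig, S.~Kanade and A.~R. Linshaw, Simple current extensions beyond semi-simplicity, \emph{Commun. Contemp. Math.} 22 (2020). \arXiv{1511.08754}.

\bibitem{CKMglue} T.~Creutzig, S.~Kanade and R.~McRae, Gluing vertex algebras, \emph{Adv. Math.} 396 (2022). \arXiv{1906.00119}.

\bibitem{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295 (2024). \arXiv{1705.05017}.

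\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} 677 (2013), 135--177.

\bibitem{Deng} B.~Deng, The cost of killing a degree-three cohomology class of a finite abelian group, \arXiv{2612.02552}.

\bibitem{Dong} C.~Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} 161 (1993), 245--265.

\bibitem{DL} C.~Dong and J.~Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Progress in Mathematics 112, Birkh\"auser, 1993.

\bibitem{DLM97} C.~Dong, H.~Li and G.~Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} 132 (1997), 148--166.

\bibitem{DLM00} C.~Dong, H.~Li and G.~Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} 214 (2000), 1--56.

\bibitem{DNR} C.~Dong, S.-H. Ng and L.~Ren, Orbifolds and minimal modular extensions, \arXiv{2108.05225}.

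\bibitem{EG} D.~E. Evans and T.~Gannon, Reconstruction and local extensions for twisted group doubles, and permutation orbifolds, \emph{Trans. Amer. Math. Soc.} 375 (2022). \arXiv{1804.11145}.

\bibitem{Huang} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} 10 (2008), 871--911.

\bibitem{HKL} Y.-Z. Huang, A.~Kirillov Jr. and J.~Lepowsky, Braided tensor categories and extensions of vertex operator algebras, \emph{Comm. Math. Phys.} 337 (2015), 1143--1159.

\bibitem{JF} T.~Johnson-Freyd, Galois action on VOA gauge anomalies, \arXiv{1811.06495}.

\bibitem{Jones} V.~F.~R. Jones, Actions of finite groups on the hyperfinite type $\mathrm{II}_1$ factor, \emph{Mem. Amer. Math. Soc.} 28 (1980), no.~237.

\bibitem{Kirillov} A.~Kirillov Jr., Modular categories and orbifold models, \emph{Comm. Math. Phys.} 229 (2002), 309--335.

\bibitem{McRae} R.~McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} 383 (2021). \arXiv{1910.13226}.

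\bibitem{Riesen} A.~Riesen, Associated varieties of finite-group orbifolds, \arXiv{2611.03611}.

\bibitem{Tachikawa} Y.~Tachikawa, On gauging finite subgroups, \emph{SciPost Phys.} 8 (2020), 015.

\bibitem{WWW} J.~Wang, X.-G. Wen and E.~Witten, Symmetric gapped interfaces of SPT and SET states: systematic constructions, \emph{Phys. Rev. X} 8 (2018), 031048.

\end{thebibliography}

\end{document}
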